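\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{hyp}[definition]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}

\title{A Short Proof of Uniqueness for First Order\\ Path-Dependent Hamilton-Jacobi-Bellman Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J. Zhou characterized the value functional of a path-dependent control problem, with data Lipschitz in the supremum norm, as the unique viscosity solution of a first order path-dependent Hamilton-Jacobi-Bellman (PHJB) equation. His comparison theorem rests on a specially built smooth substitute for the squared supremum norm. We give a short, self-contained proof that uses the squared $L^2$ distance instead and does not penalize the distance between the two time variables. Only one of the two compared functionals has to be Lipschitz. We also show that the existence half of the characterization can fail under the original hypothesis, and we prove it whenever the Hamiltonian is continuous.
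\end{abstract}

\section{Introduction}

Since the work of Crandall and Lions \cite{CL}, uniqueness of viscosity solutions has usually been proved by doubling the variables and penalizing their squared distance; see the survey \cite{CIL}. Soner \cite{Soner} carried the method to Banach spaces by testing the equation on an increasing family of compact sets.

For path-dependent equations, Lukoyanov \cite{Luk} took these compact sets to consist of Lipschitz paths. He used a quadratic penalty with an integral term, and assumed the Hamiltonian to be Lipschitz for a matching integral norm. The first order theory is surveyed in \cite{GL}. For second order equations see \cite{EKTZ}.

We study the problem treated by Zhou \cite{Zhou}. Fix $T>0$ and a nonempty metric space $U$. Let $\Lambda_t=C([0,t];\R^d)$ and $\Lambda=\bigcup_{t\in[0,T]}\Lambda_t$, and let $\UU[t,T]$ be the set of measurable maps from $[t,T]$ to $U$. For a function $X$, write $X(s)$ for its value at $s$ and $X_s$ for its restriction to $[0,s]$. Given $\gamma_t\in\Lambda_t$ and $u\in\UU[t,T]$, the state $X=X^{\gamma_t,u}$ solves
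\begin{equation}\label{state}
\dot X(s)=F(X_s,u(s)),\quad s\in[t,T],\qquad X_t=\gamma_t.
\end{equation}
The cost and the value functional are
\begin{equation}\label{value}
J(\gamma_t,u)=\int_t^Tq(X_\sigma,u(\sigma))\,d\sigma+\phi(X_T),\qquad
V(\gamma_t)=\inf_{u\in\UU[t,T]}J(\gamma_t,u).
\end{equation}
The corresponding PHJB equation is
\begin{equation}\label{hjb}
\begin{cases}
\partial_tV(\gamma_t)+\HH(\gamma_t,\partial_xV(\gamma_t))=0, & \gamma_t\in\Lambda,\ t<T,\\
V=\phi & \text{on }\Lambda_T,
\end{cases}
\end{equation}
where $\partial_t,\partial_x$ are the derivatives of Dupire \cite{Dupire} and
\[
\HH(\gamma_t,p)=\inf_{u\in U}\,[\,p\cdot F(\gamma_t,u)+q(\gamma_t,u)\,].
\]
The data $F,q,\phi$ are Lipschitz in the path for the supremum norm $\|\cdot\|_0$. The main result of \cite[Theorems 5.1 and 5.2]{Zhou} is a comparison theorem for \eqref{hjb}, with the consequence that $V$ is the only viscosity solution $W$ satisfying, for some $C$,
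\begin{equation}\label{class}
|W(\gamma_t)|\le C(1+\|\gamma_t\|_0),\qquad
|W(\gamma_t)-W(\eta_s)|\le C(1+\|\gamma_t\|_0\vee\|\eta_s\|_0)\,d_\infty(\gamma_t,\eta_s).
\end{equation}
The metric $d_\infty$ is recalled in Section 2.

The difficulty is that $\|\cdot\|_0^2$, the natural penalty for such data, is not differentiable. Zhou constructs a differentiable functional equivalent to it and proves a quasi-triangle inequality for that functional. He then maximizes two auxiliary functionals in succession, the second with a penalty on the time variables. Gomoyunov \cite{Gom26} has recently designed a two-time extension of Zhou's functional. With it he proves comparison for continuous Hamiltonians and merely continuous sub- and supersolutions, for a closely related notion of solution. Kaise \cite{Kaise} and Hern\'andez-Hern\'andez and Kaise \cite{HK} treat Lipschitz solutions under further assumptions on the Hamiltonian, including a modulus of continuity in time; for these two papers we follow the account in \cite[Section 3.3]{Gom26}.

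Our proof needs no substitute for the supremum norm. It rests on three observations.
\begin{enumerate}
\item Lukoyanov's quadratic penalty is already enough. Suppose the squared $L^2$ distance is penalized with weight $\alpha$, and let $\rho$ and $\delta$ be the $L^2$ and uniform distances between two maximizing paths. Maximality gives $\alpha\rho^2\le C\delta$, and Lipschitz paths satisfy $\delta^3\le C\rho^2$. The error in the Hamiltonian is at most $C(1+\alpha\rho)\delta$, which is therefore $O(\alpha^{-1/4})$.
\item No penalty on the distance between the times is needed. Zhou's definition tests only against later times, so we can advance one path and then let the other follow it. This uses only upper semicontinuity of $\HH$.
\item The value of a path at a fixed earlier time has zero derivatives. Penalizing it keeps the maximum points off the boundary of the compact set and creates no error term.
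\end{enumerate}

The comparison theorem (Theorem \ref{comparison}) is proved under Zhou's hypothesis on the data and under weaker conditions than \eqref{class} on the two functionals. As a result, $V$ is unique among all continuous solutions. The existence assertion of \cite{Zhou} needs a correction: for noncompact $U$ it can be false (Remark \ref{example}). We prove it when $\HH$ is continuous, a property that is used tacitly in \cite{Zhou}. We do not recover the result of \cite{Gom26} in which neither functional is Lipschitz.

Several ingredients are not new. The penalty comes from \cite{Luk}, up to notation, and the inequality $\delta^3\le C\rho^2$ is an elementary case of Gagliardo-Nirenberg interpolation. Using the regularity of a solution to control the gradients of test functions is classical; for path-dependent equations see \cite{HK,Gom21,Gom26}. The second observation adapts the usual proof that a continuous function with a positive upper right Dini derivative is increasing. Lemma \ref{taylor} and the existence argument are standard \cite{Dupire,CF,Zhou} and are included for completeness. Our contribution is the comparison argument in Section 5.

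Section 2 fixes the notation and proves three elementary lemmas. Section 3 contains the dynamic programming principle (DPP). Existence is treated in Section 4 and uniqueness in Section 5.

\section{Preliminary work}

Let $\hat\Lambda_t$ be the set of c\`adl\`ag maps from $[0,t]$ to $\R^d$. Put $\hat\Lambda^t=\bigcup_{s\in[t,T]}\hat\Lambda_s$ and $\Lambda^t=\bigcup_{s\in[t,T]}\Lambda_s$. The subscript of a path always denotes its terminal time.

\emph{We extend every path to $[0,T+1]$ by its last value}, so that $\gamma_t(\sigma)=\gamma_t(t)$ for $\sigma\ge t$. Then $\gamma_t-\eta_s$ makes sense for all $t$ and $s$. We write $\|\cdot\|_0$ for the supremum norm and $\|\cdot\|_2$ for the norm of $L^2(0,T+1)$, and use the metric
\[
d_\infty(\gamma_t,\eta_s)=|t-s|+\|\gamma_t-\eta_s\|_0 .
\]

A \emph{horizontal move} takes $\gamma_s$ to $\gamma_{s,s+h}\in\hat\Lambda_{s+h}$, which has the same extension as $\gamma_s$. A \emph{vertical move} takes $\gamma_s$ to $\gamma_s^x\in\hat\Lambda_s$, whose extension is $\gamma_s+x\mathbf 1_{[s,T+1]}$.

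\begin{definition}
Let $t<T$ and $f:\hat\Lambda^t\to\R$. For $s<T$, $\partial_tf(\gamma_s)$ is the right derivative of $h\mapsto f(\gamma_{s,s+h})$ at $0$, and $\partial_tf(\gamma_T)=\lim_{s\uparrow T}\partial_tf(\gamma_T|_{[0,s]})$. The vector $\partial_xf(\gamma_s)$ consists of the partial derivatives of $x\mapsto f(\gamma_s^x)$ at $0$. We write $f\in C^1(\hat\Lambda^t)$ if $f$, $\partial_tf$ and $\partial_xf$ exist and are continuous on $\hat\Lambda^t$. The restrictions of such functionals to $\Lambda^t$ form $C^1(\Lambda^t)$. The continuous functionals on $\Lambda$ form $C^0(\Lambda)$.
\end{definition}

The first lemma is needed only for existence. It also shows that the derivatives of an element of $C^1(\Lambda^t)$ before time $T$ do not depend on its extension to $\hat\Lambda^t$.

\begin{lemma}\label{taylor}
Let $t<T$, $f\in C^1(\hat\Lambda^t)$, $\gamma_t\in\Lambda_t$ and $\kappa>0$. As $h\downarrow0$,
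\[
f(X_{t+h})=f(\gamma_t)+h\,\partial_tf(\gamma_t)+\partial_xf(\gamma_t)\cdot(X(t+h)-X(t))+o(h),
\]
uniformly over all $X$ that satisfy $X_t=\gamma_t$ and are $\kappa$-Lipschitz on $[t,t+h]$.
\end{lemma}

\begin{proof}
Subtracting the functional $\eta_s\mapsto s\,\partial_tf(\gamma_t)+\partial_xf(\gamma_t)\cdot\eta_s(s)$, we may assume that both derivatives vanish at $\gamma_t$. Let $\omega(h)$ be the supremum of $|\partial_tf|+|\partial_xf|$ on the closed ball in $\hat\Lambda^t$ with center $\gamma_t$ and radius $(1+\kappa)h$. Then $\omega(h)\to0$.

Divide $[t,t+h]$ into $n$ equal parts. Let $X^n_{t+h}$ be obtained from $X_{t+h}$ by freezing $X$ on each half-open part at its left endpoint. This path is reached from $\gamma_t$, inside the ball, by $n$ horizontal moves of size $h/n$ and $n$ vertical moves of size at most $\kappa h/n$. The mean value inequality, for which right derivatives suffice, gives $|f(X^n_{t+h})-f(\gamma_t)|\le(1+\kappa)h\,\omega(h)$. Now let $n\to\infty$.
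\end{proof}

The next lemma supplies the test functionals for the uniqueness proof.

\begin{lemma}\label{test}
Let $a\in\Lambda$ and $0\le r<t_0<T$. The functionals
\[
g(\gamma_t)=\tfrac12\|\gamma_t-a\|_2^2,\qquad \ell(\gamma_t)=|\gamma_t(r)-a(r)|
\]
belong to $C^1(\hat\Lambda^{t_0})$, with
\[
\partial_tg=0,\qquad \partial_xg(\gamma_t)=\int_t^{T+1}(\gamma_t-a)(\sigma)\,d\sigma,\qquad \partial_t\ell=0,\qquad\partial_x\ell=0 .
\]
\end{lemma}

\begin{proof}
A horizontal move does not change the extended path. A vertical move adds $x\mathbf 1_{[t,T+1]}$ to it, and $r<t$. This gives the formulas, and all the expressions are continuous for $d_\infty$.
\end{proof}

For $t\in[0,T]$ and $\mu,M>0$, let
\[
\CC^\mu_{t,M}=\{\gamma_s\in\Lambda^t:\ \|\gamma_s\|_0\le M,\ \ \gamma_s\text{ is $\mu(1+M)$-Lipschitz}\}.
\]
This set is compact by the Arzel\`a-Ascoli theorem, applied to the extended paths.

\begin{lemma}\label{interp}
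If $\mu\ge1$ and $\gamma,\eta\in\CC^\mu_{t,M}$, then
$\|\gamma-\eta\|_0^3\le16\mu(1+M)\,\|\gamma-\eta\|_2^2$.
\end{lemma}

\begin{proof}
Put $\kappa=\mu(1+M)$. The function $|\gamma-\eta|$ is $2\kappa$-Lipschitz and attains its maximum $\delta\le2M$ at some $\sigma\le T$. So it is at least $\delta/2$ on $[\sigma,\sigma+\delta/(4\kappa)]\subset[0,T+1]$. Integrate its square over this interval.
\end{proof}

\section{A DPP for the control problem}

Our standing assumption is that of \cite[Hypothesis 3.1]{Zhou}.

\begin{hyp}\label{hyp}
The maps $F:\Lambda\times U\to\R^d$, $q:\Lambda\times U\to\R$ and $\phi:\Lambda_T\to\R$ are continuous. There is $L>0$ such that each of the maps $f=F(\cdot,u)$, $f=q(\cdot,u)$, $u\in U$, and $f=\phi$ satisfies
\[
|f(\gamma_t)|\le L(1+\|\gamma_t\|_0),\qquad |f(\gamma_t)-f(\eta_t)|\le L\|\gamma_t-\eta_t\|_0
\]
for all paths $\gamma_t,\eta_t$ in its domain with a common terminal time.
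\end{hyp}

It follows that $\HH$ is finite and that
\begin{equation}\label{HLip}
|\HH(\gamma_t,p)-\HH(\eta_t,p)|\le L(1+|p|)\,\|\gamma_t-\eta_t\|_0 .
\end{equation}
Being an infimum of continuous functions, $\HH$ is also upper semicontinuous on $\Lambda\times\R^d$.

\begin{theorem}\label{dpp}
Under Hypothesis \ref{hyp}, equation \eqref{state} has a unique solution, $V$ satisfies \eqref{class}, and for $t\le s\le T$,
\begin{equation}\label{DPP}
V(\gamma_t)=\inf_{u\in\UU[t,T]}\Big[\int_t^sq(X^{\gamma_t,u}_\sigma,u(\sigma))\,d\sigma+V(X^{\gamma_t,u}_s)\Big].
\end{equation}
\end{theorem}

\begin{proof}
The integral form of \eqref{state} defines a contraction on the continuous continuations of $\gamma_t$ to $[0,T]$, for the norm $\sup_se^{-2Ls}|X(s)|$. This gives existence and uniqueness.

Let $t\le s$, $u\in\UU[t,T]$, $X=X^{\gamma_t,u}$ and $Y=X^{\eta_s,u}$. Gronwall's inequality gives
\[
1+\|X_T\|_0\le e^{LT}(1+\|\gamma_t\|_0),\qquad \|X_T-Y_T\|_0\le e^{LT}\|X_s-\eta_s\|_0 .
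\]
Moreover,
\begin{align*}
\|X_s-\eta_s\|_0&\le\|\gamma_t-\eta_s\|_0+L(1+\|X_T\|_0)(s-t),\\
|J(\gamma_t,u)-J(\eta_s,u)|&\le L(1+\|X_T\|_0)(s-t)+L(T+1)\|X_T-Y_T\|_0,
\end{align*}
and $|J(\gamma_t,u)|\le L(T+1)(1+\|X_T\|_0)$. Taking infima over $u$ yields \eqref{class}.

By uniqueness, $J(\gamma_t,u)=\int_t^sq(X_\sigma,u(\sigma))\,d\sigma+J(X_s,u)$. The parts of $u$ before and after $s$ can be chosen independently. Minimizing first over the later part gives \eqref{DPP}.
\end{proof}

\section{Viscosity solutions to the PHJB equation: Existence theorem}

The following is \cite[Definition 4.2]{Zhou}. We have changed the sign of the test functional for supersolutions and dropped an irrelevant additive constant.

\begin{definition}\label{visc}
Let $\mu>0$. A functional $W\in C^0(\Lambda)$ is a viscosity $\mu$-subsolution of \eqref{hjb} if $W\le\phi$ on $\Lambda_T$ and
\[
\partial_t\varphi(\gamma_t)+\HH(\gamma_t,\partial_x\varphi(\gamma_t))\ge0
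\]
whenever $M>0$, $\gamma_t\in\CC^\mu_{t,M}$,
\begin{equation}\label{interior}
t<T,\qquad|\gamma_t(t)|<M,
\end{equation}
$\varphi\in C^1(\Lambda^t)$, and $W-\varphi$ attains its maximum over $\CC^\mu_{t,M}$ at $\gamma_t$.

For a $\mu$-supersolution we require instead $W\ge\phi$ on $\Lambda_T$, and the reverse inequality at minimum points satisfying \eqref{interior}. A viscosity subsolution (supersolution) is a $\mu$-subsolution ($\mu$-supersolution) for all sufficiently large $\mu$. A viscosity solution is both.
\end{definition}

\begin{remark}\label{local}\normalfont
The inequalities remain valid if the extremum is taken only over the paths $\eta_s\in\CC^\mu_{t,M}$ with $s\le t+h$, for some $h>0$. Indeed, $W-\varphi$ is bounded on $\CC^\mu_{t,M}$. Adding $A(s-t)^2$ to $\varphi(\eta_s)$ with $A$ large, or subtracting it in the case of a minimum, makes the extremum global. The derivatives at $\gamma_t$ do not change.
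\end{remark}

\begin{theorem}\label{existence}
Under Hypothesis \ref{hyp}, $V$ is a viscosity subsolution of \eqref{hjb}. It is a viscosity solution if, in addition,
\begin{equation}\label{Hcont}
\HH(\cdot,p)\text{ is continuous on $\Lambda$ for every }p\in\R^d.
\end{equation}
\end{theorem}

\begin{proof}
We have $V=\phi$ on $\Lambda_T$. Let $\mu\ge L$, let $\gamma_t\in\CC^\mu_{t,M}$ satisfy \eqref{interior}, and let $\varphi\in C^1(\Lambda^t)$. Put $p=\partial_x\varphi(\gamma_t)$. A trajectory $X=X^{\gamma_t,u}$ has speed at most $L(1+M)$ until $|X(s)|$ reaches $M$. Hence $X_{t+h}\in\CC^\mu_{t,M}$ for all $h$ below a positive bound that does not depend on $u$. By Lemma \ref{taylor}, uniformly in $u$,
\begin{align*}
I(h,u)&:=\int_t^{t+h}q(X_\sigma,u(\sigma))\,d\sigma+\varphi(X_{t+h})-\varphi(\gamma_t)\\
&\phantom{:}=h\,\partial_t\varphi(\gamma_t)+\int_t^{t+h}\big[p\cdot F(X_\sigma,u(\sigma))+q(X_\sigma,u(\sigma))\big]\,d\sigma+o(h).
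\end{align*}

If $V-\varphi$ has its maximum at $\gamma_t$, then \eqref{DPP} gives $I(h,u)\ge0$ for every $u$. Take $u$ constant, divide by $h$, let $h\downarrow0$, and take the infimum over the constants. The result is $\partial_t\varphi(\gamma_t)+\HH(\gamma_t,p)\ge0$.

If $V-\varphi$ has its minimum at $\gamma_t$, then \eqref{DPP} gives $\inf_uI(h,u)\le0$. The last integrand is at least $\HH(X_\sigma,p)$. By \eqref{Hcont} and the bound on the speed, this equals $\HH(\gamma_t,p)+o(1)$, uniformly in $u$ and $\sigma\in[t,t+h]$. Hence $\partial_t\varphi(\gamma_t)+\HH(\gamma_t,p)\le0$.
\end{proof}

\begin{remark}\label{example}\normalfont
Condition \eqref{Hcont} holds if $F$ and $q$ are continuous on $\Lambda$ uniformly in $u$, and in particular if $U$ is compact. It is not stated in \cite{Zhou}, but such uniformity is used there in the supersolution part of the proof of Theorem 4.5. The condition cannot simply be omitted. Take
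\[
U=\{1,2,\dots\},\qquad F=0,\qquad\phi=0,\qquad q(\gamma_t,u)=-\min\{1,\,u\,|t-T/2|\}.
\]
Hypothesis \ref{hyp} holds, $V(\gamma_t)=t-T$, and $\HH(\gamma_{T/2},p)=0$. Testing with $\varphi=V$ at the zero path with terminal time $T/2$ gives $\partial_t\varphi+\HH=1>0$. So $V$ is not a $\mu$-supersolution for any $\mu$.
\end{remark}

\section{Viscosity solutions to the PHJB equation: Uniqueness theorem}

Call $W\in C^0(\Lambda)$ \emph{Lipschitz in the path} if for every $M>0$ there is $L_M$ such that
\[
|W(\gamma_t)-W(\eta_t)|\le L_M\|\gamma_t-\eta_t\|_0\qquad\text{for all }t\le T\text{ and }\|\gamma_t\|_0\vee\|\eta_t\|_0\le M.
\]
Every functional satisfying \eqref{class} has this property. So the next theorem contains \cite[Theorem 5.1]{Zhou}. It does not assume \eqref{Hcont}.

\begin{theorem}\label{comparison}
Assume Hypothesis \ref{hyp}. Let $W_1$ be a viscosity subsolution and $W_2$ a viscosity supersolution of \eqref{hjb}. If at least one of them is Lipschitz in the path, then $W_1\le W_2$ on $\Lambda$.
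\end{theorem}

The characterization of the value functional follows at once.

\begin{theorem}\label{unique}
Under Hypothesis \ref{hyp}, equation \eqref{hjb} has at most one viscosity solution satisfying \eqref{class}. If $V$ is a viscosity solution, which is the case under \eqref{Hcont}, then it is the only one in $C^0(\Lambda)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{comparison} in both directions, and use Theorems \ref{dpp} and \ref{existence}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Fix $\mu\ge1$ such that $W_1$ is a $\mu$-subsolution and $W_2$ is a $\mu$-supersolution. Suppose that the open set $O=\{W_1>W_2\}\subset\Lambda$ is not empty.

\medskip
\noindent\emph{Step 1. Localization.}
Let $\tau$ be the supremum of the terminal times of the paths in $O$. The set $O$ does not meet $\Lambda_T$, and each of its paths stays in $O$ after a small horizontal move. Hence $t<\tau$ for every $\gamma_t\in O$.

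Choose $r\in[0,\tau)$ with $\mu(\tau-r)\le\frac12$. Since Lipschitz paths are dense, $O$ contains a Lipschitz path $\xi$ with terminal time $t_0>r$. Take $M\ge2|\xi(r)|+3$ so large that $\xi\in K:=\CC^\mu_{t_0,M}$. On $K$ define
\[
w(\gamma_t)=W_1(\gamma_t)-c(T-t)-\lambda|\gamma_t(r)-\xi(r)|,\qquad \lambda=\max_K(W_1-W_2)>0,
\]
where $c>0$ is so small that $w(\xi)>W_2(\xi)$.

Let $G=\{w>W_2\}$, a relatively open subset of $K$. If $\gamma_t\in G$, then $t<\tau$ and $|\gamma_t(r)-\xi(r)|<1$. Therefore
\[
|\gamma_t(t)|<|\xi(r)|+1+\mu(1+M)(\tau-r)\le M .
\]
Thus every path in $G$ satisfies \eqref{interior}.

\medskip
\noindent\emph{Step 2. The quadratic penalty.}
For $\alpha>0$ and $\gamma_t,\eta_s\in K$, put
\[
\Psi(\gamma_t,\eta_s)=w(\gamma_t)-W_2(\eta_s)-\frac\alpha2\|\gamma_t-\eta_s\|_2^2,\qquad
p(\gamma_t,\eta_s)=\alpha\int_t^{T+1}(\gamma_t-\eta_s)(\sigma)\,d\sigma .
\]
Let $m$ be the maximum of $\Psi$ over the pairs in $K\times K$ with \emph{equal} terminal times. Let $Z$ be the compact set of such pairs at which it is attained. We claim that, for $\alpha$ large, every $(\gamma,\eta)\in Z$ satisfies
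\begin{equation}\label{key}
\gamma,\eta\in G\qquad\text{and}\qquad\HH(\gamma,p)-\HH(\eta,p)<\frac c2,\quad\text{where }p=p(\gamma,\eta).
\end{equation}

Write $\delta=\|\gamma-\eta\|_0$ and $\rho=\|\gamma-\eta\|_2$. The constants $C$ below depend neither on $\alpha$ nor on the pair. If $W_2$ is Lipschitz in the path, use $\Psi(\gamma,\eta)\ge\Psi(\gamma,\gamma)$. If $W_1$ is, use $\Psi(\gamma,\eta)\ge\Psi(\eta,\eta)$. In both cases $\alpha\rho^2\le C\delta$. Lemma \ref{interp} gives $\delta^3\le C\rho^2$, and the Cauchy-Schwarz inequality gives $|p|\le C\alpha\rho$. Hence
\[
\alpha\delta^2\le C,\qquad |p|^2\delta^2\le C(\alpha\rho^2)(\alpha\delta^2)\le C\delta .
\]
So $(1+|p|)\delta\to0$ as $\alpha\to\infty$, uniformly on $Z$. The inequality in \eqref{key} now follows from \eqref{HLip}. Also,
\[
w(\gamma)-W_2(\eta)\ge m\ge w(\xi)-W_2(\xi)>0,
\]
and $w,W_2$ are uniformly continuous on $K$. So $\gamma,\eta\in G$ once $\delta$ is small. This proves the claim, and we fix such an $\alpha$.

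\medskip
\noindent\emph{Step 3. Advancing one path and then the other.}
The function $\Theta(\gamma,\eta)=\HH(\gamma,p(\gamma,\eta))$ is upper semicontinuous on $K\times K$. Let $(\hat\gamma,\hat\eta)$ maximize it over $Z$, and let $\hat t$ be the common terminal time of these two paths. Put
\[
\hat p=p(\hat\gamma,\hat\eta),\qquad k=\Theta(\hat\gamma,\hat\eta)-\frac c2 .
\]
By \eqref{key}, $k<\HH(\hat\eta,\hat p)$.

For each $n\ge1$ there is a path $\eta^n\in K$, with terminal time $s_n\in[\hat t,\hat t+\frac1n]$, such that
\begin{equation}\label{advance}
\Psi(\hat\gamma,\eta^n)-k(s_n-\hat t)>m .
\end{equation}
Indeed, otherwise $\hat\eta$ would minimize $W_2-\varphi$ over the paths of $K$ with terminal time in that interval, where
\[
\varphi(\eta_s)=-\frac\alpha2\|\eta_s-\hat\gamma\|_2^2-ks .
\]
Since $\hat\eta\in G$, Remark \ref{local} and Lemma \ref{test} would then give $-k+\HH(\hat\eta,\hat p)\le0$, which is false.

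Next let $\gamma^n$, with terminal time $t_n$, maximize $\gamma_t\mapsto\Psi(\gamma_t,\eta^n)-k(s_n-t)$ over the paths $\gamma_t\in K$ with $\hat t\le t\le s_n$. Since $\hat\gamma$ is one of these paths, \eqref{advance} gives
\begin{equation}\label{follow}
\Psi(\gamma^n,\eta^n)-k(s_n-t_n)>m .
\end{equation}
By the definition of $m$, this forces $t_n<s_n$.

Pass to a subsequence along which $(\gamma^n,\eta^n)$ converges to some $(\gamma^*,\eta^*)\in K\times K$. Both limits have terminal time $\hat t$, so $(\gamma^*,\eta^*)\in Z$ by \eqref{follow}. Then $\gamma^*\in G$ by \eqref{key}, and hence $\gamma^n\in G$ for large $n$. Because $t_n<s_n$, Remark \ref{local} applies to $W_1$ at $\gamma^n$ with the test functional
\[
\varphi(\gamma_t)=c(T-t)+\lambda|\gamma_t(r)-\xi(r)|+\frac\alpha2\|\gamma_t-\eta^n\|_2^2-kt .
\]
By Lemma \ref{test}, $\partial_t\varphi=-c-k$ and $\partial_x\varphi(\gamma^n)=p(\gamma^n,\eta^n)$. So $\Theta(\gamma^n,\eta^n)\ge k+c$. Upper semicontinuity now gives
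\[
\Theta(\gamma^*,\eta^*)\ge k+c=\Theta(\hat\gamma,\hat\eta)+\frac c2 ,
\]
contradicting the choice of $(\hat\gamma,\hat\eta)$. Hence $O$ is empty.
\end{proof}

\begin{remark}\normalfont
The proof uses the control problem only through \eqref{HLip} and the upper semicontinuity of $\HH$. Theorem \ref{comparison} therefore holds for every real-valued Hamiltonian with these two properties.
\end{remark}

\end{document}
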